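\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}}

\begin{document}

\title{Genus Inequalities for Area-Minimizing Surfaces Spanning Thick Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the genus of an area-minimizing oriented surface in $\RR^3$ in terms of the length $L$ and thickness $r$ of its boundary curve. The bound is exponential in a power of $L/r$, and exponential in $L/r$ itself for curves of bounded total curvature. This makes the boundary regularity theorem of Hardt and Simon quantitative. Exponential growth does occur, even for unknotted curves of total curvature less than $5\pi$. We also determine how much genus the isoperimetric inequality requires. Every curve bounds an embedded orientable surface of area at most $L^2/4\pi$ and genus $O((L/r)^{4/3})$. For certain unknotted curves, every such surface of genus below a small multiple of $(L/r)^{4/3}$, with no restriction on its area, must have area exponentially larger than $L^2$.
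\end{abstract}

\section{Introduction}

The isoperimetric inequality controls the area needed to span a curve in space. A smooth simple closed curve $\gamma$ of length $L$ in $\RR^3$ bounds an embedded orientable surface whose area $A$ satisfies
\begin{equation}\label{isop}
4\pi A\le L^2 .
\end{equation}
A proof and some history can be found in \cite{HLT}. The inequality carries no information about the genus of the surface.

There are two extreme ways to choose a spanning surface, and each has a cost.

\noindent
(1) One can minimize the genus. For an unknotted curve this means taking an embedded disk. Hass, Lagarias and Thurston \cite{HLT}, building on work of Hass, Snoeyink and Thurston \cite{HST}, showed that the area then has no bound in terms of $L$.

\noindent
(2) One can minimize the area. Among integral currents with boundary $\gamma$ there is one of least mass \cite{FF}. By theorems of Fleming \cite{Fl} in the interior and of Hardt and Simon \cite{HS} at the boundary, it is a compact, connected, smoothly embedded oriented surface. We call it an {\em area-minimizing surface}. Almgren and Thurston \cite{AT} showed that its genus can be arbitrarily large, even when $\gamma$ is unknotted and has total curvature close to $4\pi$.

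Measuring these costs requires a second parameter. The {\em thickness} $r$ of $\gamma$ is the largest radius of an embedded open normal tube about $\gamma$, and $L/r$ is the {\em ropelength}. In case (1) it is shown in \cite{HLT} that area $C^{(L/r)^2}L^2$ suffices, and that growth exponential in $L/r$ occurs. In case (2), the theorem of Hardt and Simon and a compactness argument show that the genus is bounded by some function of $L/r$. That argument does not identify the function, and we know of no earlier explicit bound.

Here we treat case (2), and then the range between the two extremes. All curves are smooth, closed and embedded. Our main result is the following.

\begin{theorem}\label{upper}
There is a constant $C_0>1$ with the following property. If $\gamma$ is a curve in $\RR^3$ of length $L$, thickness $r$ and total curvature $\kappa$, then the genus $g$ of any area-minimizing surface spanning $\gamma$ satisfies
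$$
g\le (C_0)^{\kappa^5L/r}\qquad\mbox{and}\qquad g\le (C_0)^{(L/r)^4}.
$$
\end{theorem}

Since thickness bounds the curvature, one might expect a polynomial bound. In fact exponential growth is unavoidable, and not only for minimizers.

\begin{theorem}\label{lower}
There are a constant $C_1>1$ and unknotted curves $\Gamma_n$, of total curvature less than $5\pi$ and with ropelength $L_n/r_n$ comparable to $n$, such that for large $n$ every compact embedded orientable minimal surface spanning $\Gamma_n$ has genus
$$
g\ge (C_1)^{L_n/r_n}.
$$
\end{theorem}

Thus, under any fixed bound $\kappa\le\kappa_0$ with $\kappa_0\ge5\pi$, the largest genus of an area-minimizing surface is $\exp(\Theta(L/r))$. With no bound on the total curvature our results leave a gap between the exponents $L/r$ and $(L/r)^4$.

Each extreme therefore makes one of area and genus exponentially large. The next result shows that the sharp inequality (\ref{isop}) can be achieved with far fewer handles than the minimizer may need.

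\begin{theorem}\label{isoupper}
There is a constant $C_2$ such that every curve in $\RR^3$ of length $L$ and thickness $r$ bounds an embedded orientable surface whose area $A$ and genus $g$ satisfy
$$
4\pi A\le L^2\qquad\mbox{and}\qquad g\le C_2(L/r)^{4/3}.
$$
\end{theorem}

The exponent $4/3$ is optimal even for unknotted curves, and below this threshold the area can be exponentially large.

\begin{theorem}\label{isolower}
There are constants $c_3>0$, $C_3>1$ and unknotted curves $\Delta_k$, with $L_k/r_k$ comparable to $k^3$, such that for large $k$ every embedded orientable surface spanning $\Delta_k$ of genus at most $c_3(L_k/r_k)^{4/3}$ has area
$$
A\ge (C_3)^{L_k/r_k}L_k^2 .
$$
\end{theorem}

The case of genus zero is the lower bound of \cite{HLT}. The exponent $4/3$ is familiar from the bound of Buck and Simon \cite{BS} on crossing number, which is attained by torus knots \cite{CKS}. Theorem~\ref{isolower} says that, to surfaces of subexponential area, an unknot can look like a knot of the largest order of genus that its ropelength allows.

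The difficulty in Theorem~\ref{upper} is that area-minimizing surfaces satisfy no local curvature estimate at the boundary. Half of Enneper's surface is bounded by a straight line and minimizes area \cite{W96}. Hardt and Simon exclude a second sheet through a boundary point by using the Hopf lemma and the connectedness of $\gamma$. Our proof is a quantitative counterpart of that idea. A handle of very small size forces two sheets to be very close, even relative to that size. The Hopf lemma carries this closeness up to the scale $r$, where the Harnack inequality and a global comparison argument rule it out. The first step uses comparison with harmonic extensions, as in White's epiperimetric inequality \cite{W83}; see \cite{HM} for a boundary version and \cite{Ri} for a related reverse inequality. Counting the non-flat scales by monotonicity is in the spirit of \cite{CN}.

The paper is arranged as follows. In \S\ref{flat} we show that an area-minimizing surface is nearly flat at most scales around each boundary point, and in \S\ref{genus} we deduce Theorem~\ref{upper}. Theorem~\ref{isoupper} is proved in \S\ref{cone}. The curves of Theorems~\ref{lower} and \ref{isolower} are constructed in \S\ref{crimp} and \S\ref{coil}. Each of \S\S\ref{cone}--\ref{coil} can be read on its own. The standard estimates we use are stated in an Appendix as (A1)--(A5). The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

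\section{Upper bound: Flatness of an area-minimizing surface at most scales}\label{flat}

In this section and the next, $\gamma$ has thickness one and $M$ is an area-minimizing surface spanning it. Put
$$
m=\min(\kappa,L^{2/3}).
$$
Since $L\ge\kappa\ge2\pi$, we have $m\ge3$. By (A1), every ball $B_t(p)$ satisfies
\begin{equation}\label{area}
\Area(M\cap B_t(p))\le Cmt^2 .
\end{equation}

Fix $x\in\gamma$, and call the tangent line to $\gamma$ at $x$ the {\em axis}. No open unit ball tangent to $\gamma$ meets $\gamma$. Consequently each $q\in\gamma$ lies within $|q-x|^2/2$ of the axis, and for $t\le1$ the set $\gamma\cap B_t(x)$ is a single arc, transverse to the boundary sphere. We say that the scale $t$ is {\em $h$-flat} if $M\cap B_t(x)$ lies within distance $ht$ of some plane containing the axis.

\begin{theorem}\label{flatness}
There are absolute constants $C_4,C_5\ge1$ for which the following hold.

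\noindent
(1) The function $\Theta(t)=2t^{-2}\Area(M\cap B_t(x))+4C_4t$ is increasing for $0<t\le1/10$.

\noindent
(2) For $0<h\le1/m$, the set of $u\ge0$ such that $e^{-u}$ is not $h$-flat has measure at most $C_5m^2\log(1/h)$.
\end{theorem}

The proof rests on an estimate for the area saved when a cone is replaced by a harmonic disk. No closeness to a plane is assumed.

\begin{lemma}\label{fourier}
Let $\xi$ be a piecewise smooth closed curve of length $\ell$ on the unit sphere, possibly with self-intersections. There is a number $E=E(\xi)\ge0$ such that:

\noindent
(1) $\xi$ bounds a harmonic disk of area at most $\ell/2-E/4$;

\noindent
(2) $\dist(\ell,2\pi\ZZ)\le4(1+\ell)E$;

\noindent
(3) if $\ell>\pi$, then $\xi$ is within Hausdorff distance $C\ell\sqrt E$ of a great circle.
\end{lemma}

\pf{Proof}
Parametrize $\xi$ by arclength. Write $\xi=\sum_{j\ge0}\xi_j$, where $\xi_j$ is the Fourier component of frequency $\omega_j=2\pi j/\ell$, and let $a_j=\int|\xi_j|^2$. Since $|\xi|=|\xi'|=1$, we have $\sum a_j=\sum\omega_j^2a_j=\ell$. Define
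$$
E=\sum(\omega_j-1)^2a_j=2\ell-2\sum\omega_ja_j .
$$
The map $(\varrho,s)\mapsto\sum\varrho^{\omega_j}\xi_j(s)$ is harmonic on the flat cone of angle $\ell$ and radius one. Its area is at most half its Dirichlet energy, and this energy is $\sum\omega_ja_j$. This proves (1).

Let $k$ be an integer nearest to $\ell/2\pi$. For $j\ne k$ we have $|\omega_j-1|\ge\pi/\ell$ and $|\omega_j-1|\ge|\omega_k-1|$. Hence
$$
|\omega_j^2-\omega_k^2|\le2|\omega_j-1|\,(2+2|\omega_j-1|)\le4(1+\ell)(\omega_j-1)^2 .
$$
Now (2) follows from
$$
|\ell-2\pi k|\le\ell\,|1-\omega_k^2|=\Big|\sum(\omega_j^2-\omega_k^2)a_j\Big|.
$$

If $\ell>\pi$, then $k\ge1$, and $1+\omega_j^2\le C\ell^2(\omega_j-1)^2$ for $j\neq k$. So the $H^1$ norm of $\xi-\xi_k$, and therefore its supremum norm, is at most $\eta=C\ell\sqrt E$. We may assume $\eta<1$. Then $\xi_k$ traces an ellipse, centered at the origin, that stays within $\eta$ of the unit sphere. Its radial projection is the great circle required in (3). \qed

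\medskip
We also need a version for an arc $\alpha$ of length $\ell$ joining antipodal points $\pm e$. Join $\alpha$ to its image under the rotation by $\pi$ about the line $\RR e$. This gives a closed curve $\xi$, and we put $E(\alpha)=E(\xi)/2$. The harmonic disk inherits the symmetry, so half of it is a chain bounded by $\alpha$ and the diameter $[-e,e]$. This chain has area at most $\ell/2-E(\alpha)/4$. Also $\dist(\ell,\pi\ZZ)\le C\ell E(\alpha)$, and $\alpha$ lies within $C\ell\sqrt{E(\alpha)}$ of a plane through the origin.

\pf{Proof of Theorem~\ref{flatness}}
Place $x$ at the origin, and let $\RR e$ be the axis. For almost every $t\le1/10$ the sphere $\partial B_t$ is transverse to $M$. The rescaled surface $\Sigma_t=t^{-1}(M\cap B_t)$ then meets the unit sphere in one arc and finitely many closed curves, of total length $\ell(t)$. Prolong the arc by length at most $Ct$ so that it ends at $\pm e$, and call the resulting $1$-chain $\Lambda$. The rescaled arc of $\gamma$ lies within $t$ of the axis. So $\partial\Sigma_t$ differs from the sum of $\Lambda$ and the diameter by the boundary of a chain of area at most $Ct$.

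Suppose that $\Lambda$ is written in any way as a sum of curves $\xi^i$ on the sphere, of total length $\ell'$, with one curve joining $\pm e$ and the others closed. Since $\Sigma_t$ minimizes area, Lemma~\ref{fourier} gives
\begin{equation}\label{compare}
\Area(\Sigma_t)\le\frac{\ell'}2-\frac14\sum E(\xi^i)+Ct .
\end{equation}

(1) First take the $\xi^i$ to be the curves that define $\Lambda$. For a suitable $C_4$, (\ref{compare}) gives
\begin{equation}\label{deficit}
D(t):=\frac{\ell(t)}2-\Area(\Sigma_t)+C_4t\ \ge\ t+\frac14\sum E(\xi^i).
\end{equation}
By the coarea formula the increasing function $\Area(M\cap B_t)$ has derivative at least $t\,\ell(t)$. This says that
\begin{equation}\label{mono}
t\,\Theta'(t)\ge4D(t),
\end{equation}
which proves (1).

(2) We have $\ell-\Theta=2D-6C_4t$, so $|\ell-\Theta|\le CD$. Also $\Theta\le Cm$ by (\ref{area}). If $D\le1$ it follows that $\ell\le Cm$. Lemma~\ref{fourier}(2) and (\ref{deficit}) then give
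$$
\dist(\Theta(t),\pi\ZZ)\le CmD(t).
$$
When $D>1$ this inequality is trivial.

Let $0<\epsilon\le1/2$. At scales where $D>\epsilon$, we get from (\ref{mono}) that $t\Theta'\ge c\,(\epsilon+\dist(\Theta,\pi\ZZ)/m)$. The measure of these scales with respect to $dt/t$ is therefore at most
\begin{equation}\label{bad}
C\int_0^{Cm}\frac{d\theta}{\epsilon+\dist(\theta,\pi\ZZ)/m}\le Cm^2\log(1/\epsilon).
\end{equation}

Now suppose that $D(t)\le\epsilon\le m^{-8}$. We show that the scale $t/2$ is $Cm^2\epsilon^{1/4}$-flat. Call a closed curve of $\Lambda$ {\em short} if its length is at most $\pi$, and {\em long} otherwise. By Lemma~\ref{fourier}(2) the short curves have total length at most $C\epsilon$. There are at most $Cm$ long curves, and each is within Hausdorff distance $Cm\sqrt\epsilon$ of a great circle.

The arc of $\Lambda$ joins antipodal points, so it meets every great circle. We can therefore splice each long curve into the arc, along a connecting path of length at most $Cm\sqrt\epsilon$ that is traversed once in each direction. This leaves the chain $\Lambda$ unchanged and adds at most $Cm^2\sqrt\epsilon$ to the length. By (\ref{compare}), the spliced arc has $E\le Cm^2\sqrt\epsilon$. So it lies within $Cm^2\epsilon^{1/4}$ of a plane through the origin. Since the arc contains $\pm e$, we may take the plane to contain the axis.

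Let $z$ be the signed distance to this plane. Recall from (\ref{deficit}) that $t\le\epsilon$. With $h_0=Cm^2\epsilon^{1/4}$, the function $f=\max(|z|-h_0,0)$ vanishes near the rescaled arc of $\gamma$, and on all of $\partial\Sigma_t$ except the short curves. It is subharmonic on $\Sigma_t$, because $z$ is harmonic. Green's formula for $f$ and $|q|^2-1$, whose Laplacian is $4$, gives
$$
4\int_{\Sigma_t}f\le2\int_{\partial\Sigma_t}f\le C\epsilon .
$$
The mean value inequality on minimal surfaces \cite[Chapter 1]{CM} applies, since $f$ vanishes near $\gamma$. It gives $f\le C\int f\le C\epsilon$ on $\Sigma_t\cap B_{1/2}$. Hence $t/2$ is $Cm^2\epsilon^{1/4}$-flat.

Given $h\le1/m$, choose $\epsilon$ with $Cm^2\epsilon^{1/4}=h$. Then $\log(1/\epsilon)\le C\log(1/h)$, and (2) follows from (\ref{bad}). \qed

\section{Upper bound: Genus of an area-minimizing surface}\label{genus}

We now find a scale below which $M$ is a half-disk near every boundary point. Let $\epsilon_0$ be the constant in Allard's theorem (A5).

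\begin{theorem}\label{scale}
There is an absolute constant $C_6$ such that, with $n=C_6m^{9/2}L$,
$$
\Theta(e^{-n})\le\pi+\epsilon_0\qquad\mbox{at every }x\in\gamma .
$$
\end{theorem}

We first establish some results on the distance between neighboring sheets of $M$. Let $d(p)=\dist(p,\gamma)$, and let $\dist^*$ be the distance on $M\setminus\gamma$ given by the length element $ds/d$. Let $\nu$ be the unit normal of $M$, and let $c_0$ be the constant in (A2). For $p\in M\setminus\gamma$, let $s(p)\le\infty$ be the least $s>0$ with $p+s\nu(p)\in M$. The {\em gap} at $p$ is the scale-invariant quantity
$$
G(p)=\min\{c_0^2,\ s(p)/d(p)\}.
$$

\begin{lemma}\label{harnack}
(1) For all $p,q$ we have $|\log G(p)-\log G(q)|\le C(1+\dist^*(p,q))$.

\noindent
(2) There is a point $q$ with $d(q)\ge1/4$ and $G(q)\ge c/m$.
\end{lemma}

\pf{Proof}
(1) It suffices to show that $G(q)\le CG(p)$ when $q$ is within intrinsic distance $c_0d(p)/4$ of $p$. Since $G\le c_0^2$, we may assume that $G(p)$ is very small. There is then a sheet at height $G(p)d(p)$ above $p$. By (A2) it stays within $CG(p)d(p)$ of the sheet through $p$ over the disk of radius $c_0d(p)/2$. The normal ray from $q$ meets it within a comparable distance.

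(2) The surface meets each meridian of $\gamma$ of radius $1/2$, so there is a point $p$ with $d(p)=1/2$. By (\ref{area}) there are at most $Cm$ sheets at $p$. Hence the segment from $p$ of length $c_0^2/4$ in the direction $\nu(p)$ contains a point $q\in M$ followed by an interval of length $c/m$ that misses $M$. The sheets have small slope and the same orientation, so $G(q)\ge c/m$. \qed

\medskip
Next we describe two ways to move away from $\gamma$. Fix $x\in\gamma$, and let $\rho$ be the distance to the axis at $x$.

\begin{lemma}\label{short}
There is an absolute constant $0<b\le1/4$ with the following property. If $p\in M$ and $d(p)\ge\rho(p)/2>0$, then a path in $M$ of length $b\rho(p)$ joins $p$ to a point $p'$ with $\rho(p')\ge(1+b^2/10)\rho(p)$.
\end{lemma}

\pf{Proof}
The Hessian of $\rho^2$ has trace at least $2$ on every plane, so $\Delta_M\rho^2\ge2$. There is thus a unit speed geodesic from $p$ along which $f=\rho^2$ has $f''(0)\ge1$. Reversing it if necessary, we have $f'(0)\ge0$. By the curvature estimates in (A2), $|f'''|\le C/\rho(p)$ for a length $\rho(p)/4$. For small $b$, Taylor's formula gives $f(b\rho(p))\ge(1+b^2/4)\rho(p)^2$. \qed

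\medskip
We call the passage from $p$ to $p'$ a {\em short step}. It has $\dist^*(p,p')\le C$, and so $G(p')\le CG(p)$.

Say that $p\in M$ is {\em admissible} if $0<|p-x|\le(10/b)\rho(p)$. Short steps preserve admissibility. Since $\gamma$ leaves the axis at most quadratically, there is an absolute constant $0<a\le1/10$ such that admissible points with $\rho\le4a$ satisfy $\rho/2\le d\le2\rho$. Starting at an admissible point with $\rho<2a$, we can therefore take short steps until $\rho\ge2a$, and then $d\ge a$.

Short steps may lose a constant factor in the gap at each scale. That is too much for our purposes. Where $M$ is very flat, many scales can be crossed with the loss of a single constant.

\begin{lemma}\label{long}
Let $K$ exceed a suitable absolute constant. Suppose that $p$ is admissible, and that the scale $t=e^K\rho(p)$ is at most $a$ and is $e^{-3K}$-flat. Then there is an admissible point $p'$ with $t/4\le\rho(p')\le t$ and $G(p')\le CG(p)$, where $C$ is independent of $K$.
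\end{lemma}

\pf{Proof}
Rescale so that $t=1$, and put $\lambda=e^{-K}$. Use coordinates $(w,y,z)$ centered at $x$, in which the axis is the $w$-axis, $|z|\le\lambda^3$ on $M\cap B_1$, and $p$ has $y>0$. Let $U$ be the disk in the plane $z=0$ with center $o=(0,1/4,0)$ and radius $1/4-\lambda/2$. At $p$ we have $|w|\le C\lambda$ and $y=\lambda+O(\lambda^3)$. So $p$ projects to a point $\bar p\in U$ at distance at least $\lambda/4$ from $\partial U$.

The curve $\gamma$ misses the open ball $B_{1/4}(o)$, so the points of $M\cap B_1$ over $U$ have $d\ge\lambda/4$. By (A3) they form disjoint graphs, whose first and second derivatives are at most one. Let $p'$ be the point over $o$ on the graph through $p$. It is admissible, and $1/4\le\rho(p')\le1$.

If $G(p)=c_0^2$ there is nothing more to prove. Otherwise there is another graph on the side of $\nu$, and the difference $v>0$ between the two graphs has $v(\bar p)\le CG(p)\lambda$. The Hopf estimate (A4) gives $v(\bar p)\ge c\lambda v(o)$. Hence $G(p')\le Cv(o)\le CG(p)$. \qed

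\medskip
We call this a {\em long step}. The last lemma is the global part of the argument.

\begin{lemma}\label{global}
If $p\in M$ and $d(p)\ge a$, then $G(p)\ge e^{-CmL}$.
\end{lemma}

\pf{Proof}
Write $M(\tau)=\{p\in M:d(p)\ge\tau\}$. By Lemma~\ref{harnack} it suffices to show that $M(a)$ has diameter at most $CmL$ for $\dist^*$.

The surface lies in the convex hull of $\gamma$, so $d\le L$ on $M$. Covering $\gamma$ by balls and using (\ref{area}) gives
\begin{equation}\label{tube}
\Area\{p\in M:d(p)\le\tau\}\le CmL\tau\qquad(\tau\le L).
\end{equation}
Summing over dyadic values of $\tau$, we get $\int_{M(a/2)}d^{-2}\le CmL$. By (A2) and a packing argument, there is a set $Y\subset M(a)$ of at most $CmL$ points such that each point of $M(a)$ is within $\dist^*$ one of $Y$.

We claim that for $\tau\le a/4$, at most $1+CmL\tau$ components of $M(\tau)$ meet $M(a)$. By (\ref{tube}) and the coarea formula, $d$ has a regular value $\tau'\in[\tau,2\tau]$ whose level set in $M$ has length at most $CmL$. It suffices to count the components $Z$ of $M(\tau')$ that meet $M(a)$.

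Join $\partial Z$ to $\gamma$ by normal segments. This adds to $Z$ a chain of area at most $C\tau\,{\rm length}(\partial Z)$, and produces a chain with boundary $k_Z\gamma$. Here $k_Z$ is the intersection number of $Z$ with a meridian. The meridian generates the first homology of the complement of the tube of radius $\tau'$. The connected surface $Z$ either separates this complement or is met exactly once by some loop. So $k_Z$ is $0$ or $\pm1$.

If $k_Z=0$, we can replace $Z$ by the added chain, and minimality gives $\Area(Z)\le C\tau\,{\rm length}(\partial Z)$. If $k_Z=\pm1$, the enlarged chain is itself a competitor for $M$, up to sign. Then $\Area(M)-\Area(Z)\le CmL\tau$. It follows that the components, with at most one exception, have total area at most $CmL\tau$. Each component that meets $M(a)$ has area at least $c$. This proves the claim.

Consider a point with $2^{-j}a\le d<a$, where $j\ge2$. It is admissible with respect to the nearest point of $\gamma$, and at most $Cj$ short steps take it into $M(a)$. So every point of $M(2^{-j}a)$ is within $\dist^*$ at most $Cj$ of $Y$. Form a graph $\mathcal G_j$ on $Y$ by joining pairs at distance at most $2Cj+1$. Points of $Y$ in the same component of $M(2^{-j}a)$ are connected in $\mathcal G_j$. By the claim, $\mathcal G_j$ has at most $1+CmL2^{-j}$ components.

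Choose a spanning forest of $\mathcal G_2$, extend it to a spanning forest of $\mathcal G_3$, and continue. The result is a tree on $Y$ of total length at most
$$
C|Y|+\sum_{j\ge2}C(j+1)\,mL2^{-j}\le CmL .
$$
This bounds the diameter. \qed

\pf{Proof of Theorem~\ref{scale}}
Suppose that $\Theta(e^{-n})>\pi+\epsilon_0$ at $x$, with $C_6$ large. Put
$$
h=\exp\Big(-\frac{n}{2C_5m^2}\Big).
$$
By Theorem~\ref{flatness} there is an $h$-flat scale $t=e^{-u}$ with $n/4\le u\le n-1$. Note that $t\le h$, and that $m\sqrt h$ is as small as we please.

We first find a point with small gap. Rescale so that $t=1$, and use coordinates as in Lemma~\ref{long}, with $|z|\le h$ on $M\cap B_1$. Put $\sigma=\sqrt h$. By (A3), the part of $M\cap B_1$ over each of the two regions $\{w^2+y^2<1/4,\ \pm y>\sigma\}$ consists of graphs of slope at most $C\sigma$. The total number of graphs is odd, because a rectangle with vertical sides over $(0,\pm1/4)$ links $\gamma$ once. By (\ref{area}), the part of $M\cap B_{1/2}$ with $|y|\le\sigma$ has area at most $Cm\sigma$.

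If there were only one graph, we would have $\Theta(t/2)\le\pi+Cm\sigma<\pi+\epsilon_0$. This contradicts the monotonicity of $\Theta$. So there are at least three graphs, and two of them lie over the same region. They have the same orientation by (A2). We obtain an admissible point $p$, lying over $(0,\pm1/4)$, with $G(p)\le Ch$.

Now return to the original scale, and fix a large $K\ge m$. Starting at $p$, take a long step whenever Lemma~\ref{long} applies, and a short step otherwise. Stop at the first point $q$ with $\rho(q)\ge2a$. Each long step increases $\log\rho$ by at least $K-2$, so there are at most $Cn/K$ long steps.

Each short step increases $\log\rho$ by at least $c$. So at most $CK$ short steps start where $e^K\rho>a$. At the start of any other short step, the scale $e^K\rho$ is not $e^{-3K}$-flat. Then no scale in $[e^K\rho,e^{K+1}\rho]$ is $e^{-3K-1}$-flat. These intervals have bounded overlap, so Theorem~\ref{flatness} limits their number to $Cm^2K$.

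Every step multiplies the gap by at most $C$. Hence there is an absolute constant $C_7$, which we may take large, such that
$$
\log G(q)\le-\frac{n}{2C_5m^2}+C_7\Big(\frac nK+m^2K\Big).
$$
Take $K=4C_5C_7m^2$. Since $d(q)\ge a$, Lemma~\ref{global} gives
$$
-CmL\le-\frac{n}{4C_5m^2}+Cm^4 .
$$
Therefore $n\le C(m^6+m^3L)\le Cm^{9/2}L$, where we have used $m^{3/2}\le L$. This is a contradiction when $C_6$ is large. \qed

\pf{Proof of Theorem~\ref{upper}}
Scale so that $r=1$, and put $\delta=e^{-n}$. Near $\gamma$ we apply Theorem~\ref{scale} and (A5), and elsewhere (A2). They show that, for some absolute $c$, each intrinsic ball of radius $10c\delta$ in $M$ lies in a graphical disk or half-disk. They also show that each ball of radius $c\delta/2$ has area at least $\delta^2/C$.

Since $\Area(M)\le L^2$, a maximal $c\delta$-separated set has at most $CL^2/\delta^2$ points. Join by a shortest path each pair of these points at distance at most $3c\delta$. Every loop in $M$ is homotopic to a loop in the resulting graph. So $2g$ is at most the number of edges, and
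$$
2g\le(CL^2e^{2n})^2 .
$$
Finally, $m^{9/2}L\le\min(\kappa^5L,L^4)$. \qed

\section{Upper bound: Genus of an isoperimetric spanning surface}\label{cone}

We span $\gamma$ by a cone and apply Seifert's algorithm. The vertex must be chosen to control both the area of the cone and the number of crossings seen from it.

\begin{lemma}\label{vertex}
If $\gamma$ is not a circle, there is a point $p$ such that the cone from $p$ over $\gamma$ has area less than $L^2/4\pi$, and the radial projection of $\gamma$ from $p$ is a regular diagram with at most $C(L/r)^{4/3}$ crossings.
\end{lemma}

\pf{Proof}
Scale so that $L=2\pi$, parametrize by arclength, and translate so that $\int\gamma=0$. By Wirtinger's inequality,
$$
\delta=1-\frac1{2\pi}\int|\gamma|^2>0 .
$$
Let $B$ be the open ball of radius $\sqrt\delta$ about the origin. For $p\in B$ the cone has area at most
$$
\frac12\int|\gamma-p|\le\pi\sqrt{1-\delta+|p|^2}<\pi .
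$$

Almost every $p$ gives a regular diagram. Its crossings are the solutions of $p=\gamma(s)+\lambda(\gamma(s)-\gamma(t))$ with $\lambda>0$. Let $I$ be the set of $s$ that occur in a solution with $p\in B$ and $t\ne s$. Put
$$
J(s,t)=\frac{|\det(\gamma'(s),\gamma'(t),\gamma(s)-\gamma(t))|}{|\gamma(s)-\gamma(t)|^3}.
$$
The map $(s,t,\lambda)\mapsto p$ has Jacobian $\lambda(1+\lambda)|\gamma(s)-\gamma(t)|^3J(s,t)$. Its integral over the values of $\lambda$ with $p\in B$ is at most $C\sqrt\delta\,J(s,t)$. By the area formula, the average number of crossings over $B$ is at most
\begin{equation}\label{average}
\frac C\delta\int_I\int_0^{2\pi}J(s,t)\,dt\,ds .
\end{equation}

The inner integral is estimated as in \cite{BS}. Where $|\gamma(s)-\gamma(t)|\le r$, the curvature bound gives $J\le C/r^2$, and this range contributes $C/r$. Elsewhere $J\le|\gamma(s)-\gamma(t)|^{-2}$. A ball of radius $R\ge r$ contains length at most $\min(2\pi,CR^3/r^2)$ of $\gamma$. Summing over dyadic $R$ bounds the inner integral by $Cr^{-4/3}$.

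It remains to show that $I$ has measure at most $C\delta$. We may assume that $\delta$ is small. Since $\int(|\gamma'|^2-|\gamma|^2)=2\pi\delta$, the curve is within $C\sqrt\delta$ in $H^1$ of its first harmonic. As $|\gamma'|=1$, this harmonic is within $C\sqrt\delta$ of a unit speed unit circle $\gamma_0$ centered at the origin. So $f=\gamma-\gamma_0$ satisfies $\int|f'|^2\le C\delta$ and $|f|\le C\sqrt\delta$.

Suppose that $\gamma(s)$ and $\gamma(t)$ lie on a common ray from a point of $B$. Then $|s-t|\le C\sqrt\delta$, and the chord between them is nearly radial. The corresponding chord of $\gamma_0$ is nearly tangential. Hence $|f(s)-f(t)|\ge|s-t|/2$, and the maximal function of $|f'|$ is at least $1/2$ at $s$. The $L^2$ maximal inequality gives $|I|\le C\delta$. So (\ref{average}) is at most $Cr^{-4/3}$. \qed

\pf{Proof of Theorem~\ref{isoupper}}
A circle bounds a flat disk. Otherwise take the cone of Lemma~\ref{vertex} and remove a small ball about its vertex. What remains is an annulus with one double segment for each crossing. Oriented cut-and-paste along these segments lowers the Euler characteristic by one per crossing.

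After rounding, we have an embedded orientable surface bounded by $\gamma$ and by disjoint circles on the small sphere. Cap these circles with disjoint disks in the ball, and discard any closed components. The genus is at most the number of crossings. The increase in area can be made arbitrarily small, so (\ref{isop}) holds. \qed

\section{Lower bound: Large genus minimal spanning surfaces}\label{crimp}

Almgren and Thurston \cite{AT} force genus by crimping a curve that winds twice around, so that it repeatedly touches the boundary of its convex hull. We use their idea, with the convex hull replaced by a region bounded by Scherk's surface. This region is exponentially thin at one end. A curve of bounded curvature can cross it there exponentially many times.

\pf{Proof of Theorem~\ref{lower}}
Scherk's minimal surface $\sinh x\sinh z=\cos y$ contains the graph of
$$
\phi(x,y)={\rm arcsinh}\,\frac{\cos y}{\sinh x}
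$$
over the rectangle $R=[1,n+2]\times[-1,1]$. The function $\phi$ is positive on $R$. It and its first two derivatives are at most $Ce^{-x}$ in size. Let $\Omega$ be the region $0\le z\le\phi$ over $R$.

In the plane $z=0$ take the four segments $y=\pm1$, $y=\pm\frac12$, with $2\le x\le n+1$. On the right, join $y=1$ to $y=-1$ and $y=\frac12$ to $y=-\frac12$ by disjoint smooth convex caps. On the left, join $y=1$ to $y=-\frac12$ and $y=\frac12$ to $y=-1$ by convex caps that cross once. The caps lie in $R$, and their shapes do not depend on $n$. We obtain a closed plane curve of total curvature $4\pi$. The two segments with $y>0$ run in one direction, and the other two in the opposite direction.

Remove the crossing by lifting one strand with a small fixed bump inside $\Omega$. Then raise the part of the segment $y=\frac12$ with $n\le x\le n+1$ to the height
$$
z=\chi(x-n)\,\sin^2(\pi kx)\,\phi(x,\tfrac12),\qquad k=\lfloor\epsilon e^{n/2}\rfloor .
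$$
Here $\epsilon$ is a small fixed constant. The cutoff $0\le\chi\le1$ is supported in $(0,1)$ and equals one on $[\frac14,\frac34]$. This defines $\Gamma_n\subset\Omega$.

The curve has a diagram with one crossing, so it is unknotted. For large $n$ the crimp has $|z''|\le C\epsilon^2$. So the total curvature is less than $5\pi$, the thickness is bounded above and below, and the length is comparable to $n$.

Let $S$ be a compact embedded orientable minimal surface spanning $\Gamma_n$. Apply the strong maximum principle to planes and to vertical translates of the graph of $\phi$. It shows that the interior of $S$ lies in the interior of $\Omega$. This is all we use of minimality.

Choose $k$ consecutive multiples $x_1<\dots<x_k$ of $1/(2k)$ in $[n+\frac14,n+\frac34]$. At these values the crimped strand lies alternately on the floor and on the ceiling of $\Omega$. Perturb the interior of $S$ to be transverse to the planes $x=x_i$. The disk $\Omega\cap\{x=x_i\}$ meets $\Gamma_n$ in four points of its boundary, which we label by their $y$-coordinates. It meets $S$ in two disjoint arcs $e_i,e_i'$, and possibly some circles. Since $S$ is orientable, each arc joins a positive label to a negative one.

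When the crimped strand is on the floor, the cyclic order of the labels is $-1,-\frac12,\frac12,1$. The arcs must then join $-1$ to $1$ and $-\frac12$ to $\frac12$. When it is on the ceiling, the cyclic order is $-1,-\frac12,1,\frac12$. The arcs must then join $-1$ to $\frac12$ and $-\frac12$ to $1$.

The two pairings differ. So the four arcs in two consecutive disks, together with the four strands between them, form a single closed curve. All four arcs therefore lie on one component of the part of $S$ between the two disks. For $1<i<k$ it follows that there is a loop in $S\cap\{x_{i-1}<x<x_{i+1}\}$ that crosses each of $e_i,e_i'$ once. This loop misses $e_j$ for $j\ne i$. These $k-2$ loops are independent in $H_1(S)$, so $2g\ge k-2$. \qed

\medskip
\noindent{\bf Remark.} Taking the bump and $\epsilon$ smaller, one can replace $5\pi$ by any number greater than $4\pi$, at the cost of changing $C_1$.

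\section{Lower bound: Large area spanning surfaces of small genus}\label{coil}

We construct an unknot on which all spanning surfaces of small genus meet a certain plane in the same pair of arcs, up to isotopy. The braid of \cite{HST} then makes these arcs exponentially long.

Let $p_i=(i,0,0)$ for $1\le i\le4$. A {\em tangle} will mean two disjoint arcs with these endpoints, lying above or below the plane $z=0$. They are oriented upward at $p_1,p_3$ and downward at $p_2,p_4$. A tangle is {\em rational} if it is obtained by pushing two disjoint arcs off the sphere $\{z=0\}\cup\{\infty\}$. It determines those arcs up to isotopy in the sphere \cite{Co}. Let $T_0$ and $T_1$ be the upper tangles without crossings, where $T_0$ joins $p_1$ to $p_2$ and $T_1$ joins $p_1$ to $p_4$.

Write $\nabla$ for the Conway polynomial, in the variable $\zeta$. If a link has $\nabla\ne0$, then each of its Seifert surfaces without closed components is connected and has first Betti number at least $\deg\nabla$.

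\begin{theorem}\label{tangle}
For each $k\ge2$ there is a lower tangle $Q$ with the following properties.

\noindent
(1) $Q\cup T_0$ is an unknotted curve of length at most $Ck^3$ and thickness at least $c$.

\noindent
(2) For every rational tangle $T\ne T_0$ we have $\deg\nabla(Q\cup T)\ge2k^4+1$.
\end{theorem}

\pf{Proof}
Take a plane curve of thickness at least one, with length comparable to $k^2$ and diameter comparable to $k$. The smoothed boundary of a comb will do. Revolve it about a line in its plane at distance comparable to $k$. On the resulting unknotted torus, take the curve that advances uniformly once along the plane curve while making $k^2$ revolutions. This coil is unknotted. It has length at most $Ck^3$ and thickness at least $c$.

Place two such coils $K,K'$ in solid tori that form a Hopf link below the plane $z=0$. Their linking number is $k^4$, up to sign. Choose two disjoint arcs from the outside of the coil $K$ up to the plane. The first goes there directly. The second goes to $K'$, follows it all the way around, crosses near its own incoming part, and then goes to the plane. This crossing can be made in two ways, and we will choose between them below.

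Discard $K'$. Pull a thin finger of $K$ along each arc, so that the two fingertips form $T_0$. A half twist in one finger, if needed, gives the required orientations. The arcs and fingers can be taken to have bounded curvature and separation at least $c$. The part below the plane is $Q$, and (1) holds for both choices of the crossing.

Let $O$ be a small horizontal circle around the strands through $p_2$ and $p_3$. It has linking number zero with the curve. A full twist of these two strands produces a knot $K^*$, and the skein relation gives
\begin{equation}\label{skein}
\nabla(K^*)=1\pm\zeta\,\nabla(Q\cup T_1).
\end{equation}
The knot $K^*$ is obtained from the unknot by $\pm1$ surgery on $O$. Let $O_j$, $j\in\ZZ$, be the lifts of $O$ to the infinite cyclic cover of the unknot complement. Up to an overall sign, the coefficient of $t^j$ in the symmetrized Alexander polynomial of $K^*$ is ${\rm lk}(O_0,O_j)$ for $j\ne0$; see \cite[Chapter 7C]{Ro}.

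Retract the fingers, carrying $O$ along. Then $O$ becomes the boundary of a narrow strip that follows the two arcs. The strip is pierced by $K$ once at each end. The two choices above give circles that differ by four crossing changes. Each of these crossings cuts off a loop of $O$. Two of the loops are parallel to $K'$, and the other two also pass around one end of the strip. So their linking numbers with $K$ have absolute values
$$
k^4,\quad k^4,\quad k^4-1,\quad k^4+1 .
$$
A crossing change whose loop has linking number $j\ne0$ alters ${\rm lk}(O_0,O_{\pm j})$ by one. It does not alter the linking numbers of $O_0$ with the other lifts. Hence the coefficient of $t^{k^4+1}$ is nonzero for at least one choice, and we make that choice. By (\ref{skein}),
$$
\deg\nabla(Q\cup T_1)\ge2k^4+1 .
$$

Now let $T$ be a rational tangle other than $T_0,T_1$. Conway's formula for a sum of tangles \cite{Co} gives
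$$
\nabla(Q\cup T)=P_0\,\nabla(Q\cup T_0)+P_1\nabla(Q\cup T_1)=P_0+P_1\nabla(Q\cup T_1),
$$
where $P_0,P_1$ are the Conway polynomials of the two closures of $T$ by arcs without crossings. The tangle $T$ has a diagram for which both closures are connected and alternating. By Crowell \cite{Cr} and Murasugi \cite{Mu}, a connected alternating diagram with $v$ crossings and $s$ Seifert circles has $\nabla\neq0$ of degree $v-s+1$. The two closures have the same $v$, and values of $s$ that differ by one. So $P_1\ne0$ and $\deg P_0\le\deg P_1+1$. This proves (2). \qed

\pf{Proof of Theorem~\ref{isolower}}
Let $n=k^3$, and let $\beta=\sigma_1\sigma_2^{-1}$ be the four-strand braid used in \cite{HST}. On top of $Q$ stack $n$ congruent copies of $\beta$, then four vertical unit segments, then $n$ copies of $\beta^{-1}$, and finally $T_0$. The resulting curve $\Delta_k$ is unknotted. Its length is comparable to $n$, and its thickness is bounded above and below.

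Let $F$ be an embedded orientable surface of genus $g<k^4$ spanning $\Delta_k$. Let $\Pi$ be a horizontal plane that meets the four vertical segments and is transverse to $F$. Then $F\cap\Pi$ consists of two arcs and some circles. Take the part of $F$ below $\Pi$. Push the two arcs slightly upward, cap the circles with disjoint disks above $\Pi$, and discard closed components.

The result is a Seifert surface for a link $Q\cup T$, where the rational tangle $T$ consists of $\beta^n$ and the two arcs. This surface has genus at most $g$ and at most two boundary components. Its first Betti number is thus at most $2g+1<2k^4+1$. Theorem~\ref{tangle} forces $T=T_0$. So the arcs of $F\cap\Pi$ are isotopic to the images of the segments $p_1p_2$ and $p_3p_4$ under the braid $\beta^n$.

Consider a line $x=x_0$ in $\Pi$, with $2<x_0<3$. As in \cite{HST}, it meets these arcs at least $2^{n-1}$ times. To see this, pass to the torus that doubly covers $\Pi\cup\{\infty\}$, branched over the four points. The segment $p_1p_2$ lifts to a closed curve $\mu$. The line, closed up at $\infty$, lifts to two curves parallel to $\mu$. The braid $\beta$ acts on homology by a matrix of trace $3$ and determinant $1$. So the intersection numbers $I_j=|\beta^j\mu\cdot\mu|$ satisfy $I_0=0$, $I_1=1$ and $I_{j+1}=3I_j-I_{j-1}$. The line meets the arc at least $I_n\ge2^{n-1}$ times.

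The projection of $F$ to the $xz$-plane therefore covers almost every point of a unit square at least $2^{n-1}$ times. Hence $\Area(F)\ge2^{n-1}$. Since $L_k$ and $L_k/r_k$ are comparable to $n$, and $k^4=n^{4/3}$, the theorem follows. \qed

\section{Appendix: Standard estimates for minimal surfaces}

Here $\gamma$ has thickness one, $M$ is an area-minimizing surface spanning it, and $d$ is the distance to $\gamma$.

\medskip
\noindent
{\bf (A1)} For $p\notin\gamma$, let $\lambda_p$ be the length of the radial projection of $\gamma$ to the unit sphere about $p$. Ekholm, White and Wienholtz \cite{EWW} show that $\Area(M\cap B_t(p))\le\lambda_pt^2/2$ for all $t$, and that $\lambda_p\le\kappa$.

We also have $\lambda_p\le CL^{2/3}$. Indeed, $\gamma\cap B_{1/2}(p)$ is empty or is a single arc of bounded total curvature. Closing it with a chord shows that it contributes at most $C$. The rest of $\gamma$ contributes at most $\int|\gamma-p|^{-1}$, and the length of $\gamma$ in a ball of radius $R\ge1/2$ is at most $\min(L,CR^3)$. Summing over dyadic $R$ gives the bound. This proves (\ref{area}), which extends to $p\in\gamma$ by continuity.

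\medskip
\noindent
{\bf (A2)} The surface is stable and two-sided. By Schoen's estimate \cite{Sc} and interior regularity, its second fundamental form satisfies $|{\rm II}|\le C/d$ and $|\nabla{\rm II}|\le C/d^2$. Since $M$ is embedded, there is a small absolute constant $c_0$ with the following properties; see \cite[Chapters 1 and 2]{CM}.

Each point of $M$ within $c_0^2d(p)$ of an interior point $p$ lies on a {\em sheet at $p$}. This is a part of $M$ that is a graph of slope at most $1/10$ over the disk of radius $c_0d(p)$ about $p$ in $T_pM$. Distinct sheets are disjoint. By the Harnack inequality, the difference of their heights varies by at most a factor $C$ over the disk of half that radius.

All sheets at $p$ have the same orientation. Otherwise we could replace two disks, of area at least $c\,c_0^2d(p)^2$, by a cylinder of area at most $Cc_0^3d(p)^2$.

\medskip
\noindent
{\bf (A3)} Suppose that, after a rescaling, $M\cap B_1$ lies within $h$ of a plane $P$ through the center of $B_1$. Let $U\subset P\cap B_{3/4}$ be convex and open. Suppose that $d\ge\sigma$ on the part of $M\cap B_1$ over $U$, where $\sigma\le1/10$ and $h\le c\sigma$. Then this part is a finite disjoint union of graphs over $U$, with $|Du|\le Ch/\sigma$ and $|D^2u|\le Ch/\sigma^2$.

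Indeed, the curvature bound forces the tangent planes to be nearly parallel to $P$. The projection to $U$ is therefore a covering. The derivative bounds are the interior estimates for the minimal surface equation.

\medskip
\noindent
{\bf (A4)} Let $u_1<u_2$ solve the minimal surface equation on a disk $U$ with center $o$ and radius between $1/8$ and $1$. Suppose that their first and second derivatives are at most one. Then $v=u_2-u_1$ satisfies
$$
v(q)\ge c\,\dist(q,\partial U)\,v(o).
$$
The function $v$ solves a uniformly elliptic equation $a^{ij}v_{ij}+b^iv_i=0$ with bounded coefficients. The estimate follows from the Harnack inequality on the disk of half the radius and Hopf's barrier on the remaining annulus \cite[Chapters 3 and 9]{GT}.

\medskip
\noindent
{\bf (A5)} Allard's boundary regularity theorem \cite{Al} gives an absolute constant $\epsilon_0>0$ with the following property. Suppose that $x\in\gamma$, $t\le\epsilon_0$ and $\Area(M\cap B_t(x))\le(\pi+\epsilon_0)t^2/2$. Then $M\cap B_{\epsilon_0t}(x)$ is a graph of slope at most $1/10$ over a plane domain that is $C^1$-close to a half-disk.

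\end{document}
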